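\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Hg}{\mathrm{Hg}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\hs}{\mathrm{ht}_{GK,stab}}
\newcommand{\hg}{\mathrm{ht}_{GK}}
\newcommand{\hi}{\mathrm{ht}_{int}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\one}{\mathbf{1}}

\title[Griffiths heights and arbitrary singularities]{Griffiths heights of pencils of hypersurfaces\\ with arbitrary singularities}
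\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a hypersurface in a smooth projective family over a complex curve. Mordant computed the stable Griffiths height of the middle cohomology of $H$ when $H$ is smooth and its fibers have semihomogeneous singularities. We prove a formula that only requires the generic fiber to be smooth. The total space may be singular, and the fibers may be non-reduced or have singular loci of any dimension. The contribution of a singular fiber is given in terms of an arbitrary normal crossing resolution and of the Euler characteristics of Milnor fibers.

When $H$ is relatively very ample, we also express this contribution through the Hodge numbers of a single mixed Hodge structure. These numbers determine the degree of every Hodge bundle and give a sharp upper bound for each local term.
\end{abstract}

\maketitle
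\tableofcontents

\section{Introduction}

\subsection{The stable Griffiths height of a pencil of projective hypersurfaces with arbitrary singularities}

The main theorem of \cite{MorII} computes the stable Griffiths height of a pencil of hypersurfaces under three hypotheses: the total space is smooth, each fiber has at most one singular point, and this point is semihomogeneous. In this paper we remove all three.

Throughout, $C$ is a connected smooth projective complex curve with generic point $\eta$. Let $\V_\eta$ be a variation of Hodge structures of geometric origin on a dense open subset of $C$. Pull it back to a finite covering $C'$ on which its local monodromy is unipotent. We write $\lambda_p(\V_\eta)$ for the degree of $\gr^p_F$ of the Deligne extension, divided by the degree of $C'/C$. Then $\sum_p\lambda_p(\V_\eta)=0$, and the stable Griffiths height is
$$\hs(\V_\eta)=\sum_p p\,\lambda_p(\V_\eta).$$
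When $\V_\eta$ is defined over all of $C$, we write $\hg$ for $\hs$.

For a hypersurface $H$ in a projective bundle $\pi:\PP(E)\to C$ of relative dimension $N$, let $\hi(H/C)=\int_H\big(c_1(T_\pi)/(N+1)\big)^N$, as in \cite{MorI}. Following \cite{MorII}, we put
$$w_{N,\delta}=(\delta-1)\big[(N\delta+1)(\delta-1)^{N-1}+(-1)^N(\delta+1)\big]/(12\delta^2).$$

\begin{theorem}\label{thmP}
Let $E$ be a vector bundle of rank $N+1\geq2$ on $C$. Let $H\subset\PP(E)$ be a hypersurface, flat over $C$, of relative degree $d\geq 2$, with smooth generic fiber. For $x\in C$, let $\mu_x$ be the order at $x$ of the discriminant of a local equation of $H$, and let
\begin{equation}\label{wP}
w_x=\int_{H_x}\bw\,d\chi+\frac{N+1}{12d}\Big(\mu_x-\int_{H_x}\bmu\,d\chi\Big),
\end{equation}
where $\bmu$ and $\bw$ are the constructible functions defined in \ref{notation} below. Then $\sum_x\mu_x=(N+1)(d-1)^N\hi(H/C)$, and
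\begin{equation}\label{htP}
\hs\big(\HH^{N-1}(H_\eta/C_\eta)\big)=-(N+1)\,w_{N,d}\,\hi(H/C)+\sum_{x\in C}w_x.
\end{equation}
\end{theorem}

Every smooth hypersurface of degree $d\geq2$ in $\PP^N$ over the function field of $C$ is covered by this theorem, through its Zariski closure in any projective bundle.

\subsection{Main Theorem}

As in \cite{MorII}, the case of projective bundles follows from a statement about arbitrary smooth families.

\subsubsection{Notation}\label{notation}
Let $\pi:X\to C$ be a smooth projective morphism with fibers of pure dimension $N\geq1$. By a \emph{pencil} we mean an effective divisor $H$ in $X$, flat over $C$, with smooth generic fiber. Let $\Delta\subset C$ be the finite set over which $H$ is not smooth. We put
$$L=\cO_X(H),\qquad \ell=c_1(L),\qquad \kappa=c_1(\Omega^1_{X/C}).$$
We write $\chi$ for the topological Euler characteristic and $\int\phi\,d\chi$ for the Euler integral of a constructible function $\phi$. Its direct image by a morphism $\rho$ is $\rho_*\phi(P)=\int_{\rho^{-1}(P)}\phi\,d\chi$, and its Chern--MacPherson class is $c_*(\phi)$.

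Let $Z$ be an effective divisor, possibly non-reduced, in a smooth variety of dimension $m$. For $P\in Z$, let $M_P$ be the Milnor fiber at $P$ of a local equation of $Z$, and put $\mu_Z(P)=(-1)^{m-1}(\chi(M_P)-1)$. At an isolated singular point this is the Milnor number. Applying this to $H\subset X$ and to the fibers $H_x\subset X_x$, we define
$$\bmu(P)=\mu_H(P)+\mu_{H_{\pi(P)}}(P),\qquad P\in H.$$

A \emph{good resolution} is a morphism $\rho:Y\to H$, with $Y$ smooth and projective of pure dimension $N$, which is birational, is an isomorphism over $C\setminus\Delta$, and is such that $Y_\Delta=\sum_i m_iD_i$ has strict normal crossings. The dualizing sheaf of $H$ is invertible, even if $H$ is not normal. So there are integers $a_i$ with
$$K_Y+\sum_iD_i=\rho^*(K_H+H_\Delta)+\sum_i a_iD_i.$$
Let $D_J^\circ$ be the set of points that lie on $D_i$ exactly for $i\in J$. Define a constructible function on $Y$ by
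\begin{equation}\label{gamma}
\gamma_Y=-a_i\ \text{ on }D_i^\circ,\qquad
\gamma_Y=\frac{\gcd(m_i,m_j)^2}{m_im_j}\ \text{ on }D_{ij}^\circ,\qquad \gamma_Y=0\ \text{ elsewhere},
\end{equation}
and put
$$\bw=\frac1{12}\big(\bmu+(-1)^N\rho_*\gamma_Y\big).$$
The function $\bw$ does not depend on $Y$ (Proposition \ref{indep}). Both $\bmu$ and $\bw$ vanish where $H\to C$ is smooth. Finally, for $x\in C$, set
\begin{equation}\label{local}
\mu_x=\int\frac{c_*(\bmu\,\one_{H_x})}{1+\ell},\qquad
w_x=\int_{H_x}\bw\,d\chi+\frac1{12}\int\frac{\kappa\cap c_*(\bmu\,\one_{H_x})}{1+\ell}.
\end{equation}
We shall see that these definitions agree with those of Theorem \ref{thmP} when $X=\PP(E)$.

\subsubsection{} Our main result is the following.

\begin{theorem}\label{main}
For every pencil $H$ in $X$, one has in $\CH_0(X)$
\begin{equation}\label{cycle}
\big[(1+\ell)^{-1}\cap c_*(\bmu)\big]_0=\big[(1-\ell)^{-1}c(\Omega^1_{X/C})\big]^{(N+1)}.
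\end{equation}
If $L$ is ample relatively to $\pi$, then
\begin{multline}\label{ht}
\hs\big(\HH^{N-1}(H_\eta/C_\eta)\big)\\
=\hg\big(\HH^{N-1}(X/C)\big)-\hg\big(\HH^{N}(X/C)\big)+\hg\big(\HH^{N+1}(X/C)\big)\\
+\frac1{12}\int_X\frac{\kappa\,c(\Omega^1_{X/C})}{1-\ell}-\frac1{12}\int_X\ell\,c_N(\Omega^1_{X/C})+\sum_{x\in\Delta}w_x.
\end{multline}
\end{theorem}

If $H_x$ has isolated singularities, then $\mu_x=\sum_P\bmu(P)$ and $w_x=\sum_P\bw(P)$. At a smooth point of $H$ where the fiber has a semihomogeneous singularity of multiplicity $\delta$, one has $\bmu(P)=(\delta-1)^N$ and $\bw(P)=w_{N,\delta}$ (see \ref{semihom}). Thus Theorem \ref{main} contains \cite[Theorem 1.2]{MorII}. For non-isolated singularities the second term of $w_x$ is in general non-zero (see \ref{multiple}). A version of \eqref{ht} without ampleness is given in \eqref{alt}.

\subsubsection{} The local terms also have a Hodge-theoretic description, which computes each $\lambda_p$ separately. Assume that $L$ is relatively very ample. Let $F$ be the equation of $H$ and let $G$ be a general section of $L$ near $X_x$. Let $Z_s$ be the hypersurface $F+sG=0$ over a small disc around $x$. The relative cohomology group
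$$\Phi_x=H^N(Z_s,\,Z_s\cap X_x;\,\Q)$$
carries a limit mixed Hodge structure as $s\to0$; the precise definition is in Section \ref{secPhi}. Choose a covering $C'\to C$ and a point $x'$ over $x$, of ramification index $e$, at which the local monodromy of every $\HH^n(H_\eta/C_\eta)$ becomes unipotent. Forming $\Phi_{x'}$ for the pencil $H\times_CC'$, we put
$$\nu_p(x)=\frac1e\dim\gr^p_F\Phi_{x'}\ \geq0.$$
We also introduce the polynomial and the power series
\begin{align*}
\Lambda(y)&=\sum_{n,p}(-1)^n\lambda_p\big(\HH^n(H_\eta/C_\eta)\big)\,y^p,\\
I_L(y)&=(1-y)\int_X\mathrm{td}(T_\pi)\,\Big(\sum_p(-y)^p\,\mathrm{ch}(\Omega^p_{X/C})\Big)\,\frac{1-\exp(-\ell)}{1-y\exp(-\ell)}.
\end{align*}

\begin{theorem}\label{hodge}
Let $H$ be a pencil with $L$ relatively very ample. The numbers $\nu_p(x)$ do not depend on the choices made, they vanish unless $0\le p\le N$, and
\begin{equation}\label{allp}
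(1-y)\Lambda(y)=I_L(y)-(-1)^N\sum_{x\in\Delta}\sum_p\nu_p(x)\,y^p.
\end{equation}
Moreover, for every $x$, one has $\nu_p(x)=\nu_{N-p}(x)$ and
\begin{equation}\label{moment}
\mu_x=\sum_p\nu_p(x),\qquad w_x=\frac{N+2}{24}\,\mu_x-\frac12\sum_p\Big(p-\frac N2\Big)^2\nu_p(x).
\end{equation}
\end{theorem}

In the setting of Theorem \ref{thmP}, with $\lambda_p=\lambda_p(\HH^{N-1}(H_\eta/C_\eta))$, formula \eqref{allp} reads
\begin{equation}\label{allpP}
\lambda_p-\lambda_{p-1}=-(N+1)\,\nu_{N,d}(p)\,\hi(H/C)+\sum_x\nu_p(x),
\end{equation}
where
$$\nu_{N,d}(p)=\sum_{b\in\{1,\dots,d-1\}^N}\max\Big(0,\,1-\Big|p-\frac{b_1+\dots+b_N}{d}\Big|\Big).$$

We call a pencil \emph{nodal at $x$} if $H$ is smooth along $H_x$ and $H_x$ has at most ordinary double points. We call it \emph{nodal} if this holds for all $x$.

\begin{corollary}\label{cor}
If $L$ is relatively very ample, then $w_x\le w_{N,2}\,\mu_x$. Equality holds if and only if $\nu_p(x)=0$ whenever $|p-N/2|\geq1$, and in particular when $H$ is nodal at $x$. Among the pencils with given $X$ and $L$, any nodal pencil maximizes the stable Griffiths height of $\HH^{N-1}$, and also the stable degree $\sum_{p\geq k}\lambda_p(\HH^{N-1})$ of each step $F^k$ of its Hodge filtration.
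\end{corollary}

\subsubsection{} The statements on $\PP(E)$ are deduced from the general ones in Section \ref{secP}. Section \ref{secKnown} lists the results that we quote. Theorem \ref{main} is proved in Sections \ref{secSemi} and \ref{secChar}, and Theorem \ref{hodge} and its corollary in Sections \ref{secPhi} and \ref{secHodge}. Sections \ref{secKnown} to \ref{secHodge} do not use Section \ref{secP}.

\subsection{Discussion}

We keep the central idea of \cite{MorII}, which is to pass to a semistable model over a covering of $C$ and to apply the Riemann--Roch formula of \cite{Mor24} there. In \cite{MorII} this model is constructed by hand. Here we only use that it is toroidal over a good resolution. We then compare the Chern classes of the resolution with those of $X$ by means of the Milnor class formula of Parusi\'nski and Pragacz \cite{PP}.

The closest later work is that of Park \cite{Park}. For hypersurfaces in $\PP^N$, he proves the sharp upper bound for the stable Griffiths height in terms of the GIT height asked for in \cite{MorI}, determines the case of equality, and proves a converse bound with an unspecified constant. He also computes the Griffiths height of linear pencils with isolated singularities in terms of the cohomology of Milnor fibers. Eriksson and Freixas i Montplet \cite{EF} compute the closely related asymptotics of analytic torsion and of the BCOV invariant in terms of vanishing cycles, for degenerations with smooth total space; their BCOV formula allows non-isolated singularities in Calabi--Yau families. Normal crossing formulas for the BCOV invariant go back to \cite{EFM}. For plane curves, a formula with local correction terms is due to Enokizono \cite{Eno}.

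When $H$ is smooth and its fibers have isolated singularities, Proposition \ref{isolated} and \eqref{moment} give
$$w_x=\sum_\alpha\Big[\frac N{24}-\frac12\Big(\alpha-\frac N2\Big)^2+\frac12B_2(\{\alpha\})\Big].$$
Here $\alpha$ runs over the spectral numbers of the singular points of $H_x$, and $B_2(u)=u^2-u+1/6$. Up to sign and to the term $\mu_x/12$, this is the local invariant of \cite{EF}, and we claim no novelty for this case. The equality of the two expressions for $w_x$ is a local analogue of the identity of Libgober and Wood \cite{LW}; see \cite{BKL} for a version for isolated germs. The use of a general smoothing to compare actual and virtual $\chi_y$-genera comes from Maxim, Saito and Sch\"urmann \cite{MSS}.

What is new here is that no condition is placed on the total space or on the singular fibers, and that the numbers $\nu_p(x)$ are non-negative and symmetric in this generality. Corollary \ref{cor} extends Park's upper bound from $\PP^N$ to every smooth family $X$, and it holds fiber by fiber. We do not prove a matching lower bound for $w_x$. In particular, the optimal constant in Park's converse bound is not determined here.

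\section{Proof of Theorem \ref{thmP} from Theorems \ref{main} and \ref{hodge}}\label{secP}

\subsection{The local terms}
Let $X=\PP(E)$. On a fiber of $\pi$ we have $\kappa=-(N+1)\ell/d$. Since $\ell/(1+\ell)=1-1/(1+\ell)$, the definition \eqref{local} of $w_x$ becomes \eqref{wP}. The number $\mu_x$ of \eqref{local} is identified with the order of the discriminant in \ref{completion}.

\subsection{The global terms}
Put $\xi=c_1(T_\pi)/(N+1)$. In rational cohomology, the Euler sequence gives $c(T_\pi)=(1+\xi)^{N+1}$, and hence $\xi^{N+1}=0$. Moreover $\ell=d\xi+\pi^*\epsilon$, with $\epsilon$ of degree $\hi(H/C)$. So the integral of any polynomial in $\ell$ and the $c_i(T_\pi)$ is $\hi(H/C)$ times a constant that depends only on the polynomial, $N$ and $d$.

The variations $\HH^n(X/C)$, and $\HH^n(H_\eta/C_\eta)$ for $n\neq N-1$, are constant. Theorems \ref{main} and \ref{hodge} therefore show that the quantities
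$$\sum_x\mu_x,\qquad \hs\big(\HH^{N-1}(H_\eta/C_\eta)\big)-\sum_xw_x,\qquad \lambda_p-\lambda_{p-1}-\sum_x\nu_p(x)$$
are universal multiples of $\hi(H/C)$.

To find the constants, take the pencil $\sum_{i=0}^Nu_iX_i^d=0$ in $\PP^N\times\PP^1$, where $u_0,\dots,u_N$ are pairwise non-proportional linear forms on $\PP^1$. It has $\hi=1$. It becomes constant on a finite covering, so all $\lambda_p$ vanish. Its total space is smooth, and it has $N+1$ singular fibers, each with one homogeneous singularity of Fermat type and multiplicity $d$. By \ref{semihom} and Proposition \ref{isolated}, each of them has $\mu_x=(d-1)^N$, $w_x=w_{N,d}$ and $\nu_p(x)=\nu_{N,d}(p)$. This proves Theorem \ref{thmP} and \eqref{allpP}.

\section{Some known results}\label{secKnown}

\subsection{Alternating sums of Griffiths heights}
Let $Y$ be smooth and projective of pure dimension $N$, and let $g:Y\to C$ be flat. Assume that $g$ is smooth over $C\setminus\Delta$ and that $Y_\Delta=\sum m_iD_i$ has strict normal crossings. Put $D=\sum D_i$. The relative logarithmic tangent bundle $\mathcal T_Y$, of rank $N-1$, is defined by the exact sequence of vector bundles
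\begin{equation}\label{logT}
0\to\mathcal T_Y\to T_Y(-\log D)\to g^*T_C(-\Delta)\to0.
\end{equation}
Write
$$\mathcal A(Y/C)=\sum_n(-1)^{n-1}\hs\big(\HH^n(Y_\eta/C_\eta)\big).$$
If all the $m_i$ equal $1$, then \cite[Theorem 4.2.3]{Mor24}, recalled in \cite[3.1]{MorII}, gives
\begin{equation}\label{reduced}
12\,\mathcal A(Y/C)=\int_Y(c_1c_{N-1})(\mathcal T_Y)+\sum_{i<j}\chi(D_{ij}^\circ).
\end{equation}
In particular $12\,\mathcal A(X/C)=\int_X(c_1c_N)(T_\pi)$.

\subsection{Chern classes of constructible functions}
MacPherson's transformation $c_*$ takes values in Chow groups, commutes with proper direct images, and satisfies $\int c_*(\phi)=\int\phi\,d\chi$; see \cite{Mac} and \cite[Example 19.1.7]{Ful}. If $B=\sum B_i$ is a reduced divisor with strict normal crossings in a smooth projective variety $M$, then
\begin{equation}\label{csm}
c_*(\one_{M\setminus B})=c(T_M(-\log B))\cap[M],\qquad c_*(\one_{B_i^\circ})=c(T_M(-\log B))\cap[B_i].
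\end{equation}
The first equality is \cite{Alu}. The second follows from it, because $T_M(-\log B)|_{B_i}$ is an extension of the logarithmic tangent bundle of $B_i$ by a trivial line bundle.

The next lemma is a form of the formula of \cite{PP}. We include a proof, since we apply it to non-reduced divisors.

\begin{lemma}\label{PPlemma}
Let $Z$ be an effective divisor of class $\ell$ in a smooth projective variety $M$ of dimension $m$. Then, in $\CH_*(M)$,
$$(-1)^{m-1}c_*(\mu_Z)=\ell\,c(T_M)-(1+\ell)\,c_*(\one_Z).$$
\end{lemma}

\begin{proof}
Let $\beta$ be a log resolution of $Z$ which is an isomorphism outside $Z$, and write $\beta^*Z=\sum n_iB_i$. A'Campo's formula \cite{AC} states that
\begin{equation}\label{acampo}
\one_Z+(-1)^{m-1}\mu_Z=\beta_*\sum_in_i\one_{B_i^\circ}.
\end{equation}
By \eqref{csm} and the projection formula, the right-hand side has class $\ell\,c_*(\one_{M\setminus Z})=\ell\,\big(c(T_M)-c_*(\one_Z)\big)$.
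\end{proof}

\subsection{Hodge polynomials and nearby cycles}\label{mhm}
For a complex $K$ of mixed Hodge modules \cite{Sai} and a locally closed subset $Z$, put
$$\Hg(Z,K)=\sum_{n,p}(-1)^n\dim\gr_F^pH^n_c(Z,K)\,y^p,\qquad\Hg(Z)=\Hg(Z,\Q).$$
This is additive in $Z$ and in $K$. We write $\psi_u$ for the unshifted nearby cycle functor of a function $u$. It commutes with proper direct images and with \'etale pull-backs. We use four further facts.

(a) If $u$ is a proper morphism to $\A^1$, then $\Hg(u^{-1}(0),\psi_uK)=\Hg(u^{-1}(s),K)$ for general $s$. Indeed, passing to the limit mixed Hodge structure preserves the dimensions of the $\gr^p_F$.

(b) Let $u$ be a function on a smooth variety, and let $\beta$ be a log resolution of $u^{-1}(0)$, with $\operatorname{div}(\beta^*u)=\sum n_iB_i$. Near $B_J^\circ$ write $\beta^*u=v\prod_{i\in J}z_i^{n_i}$ with $v$ a unit. Let $\widetilde B_J^\circ\to B_J^\circ$ be the \'etale covering locally defined by $v\,\tau^{\gcd(n_i,\,i\in J)}=1$. For $Z\subset u^{-1}(0)$ locally closed, \cite{DL} and \cite[Proposition 3.17]{GLM} give
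\begin{equation}\label{DLformula}
\Hg(Z,\psi_u\Q)=\sum_{J\neq\emptyset}(1-y)^{|J|-1}\,\Hg\big(\widetilde B_J^\circ|_{\beta^{-1}(Z)}\big).
\end{equation}

(c) Let $S\subset C$ be finite, and let $\V$ be a polarizable variation of Hodge structures on $U=C\setminus S$ with unipotent local monodromy and Deligne extension $\overline{\mathcal V}$. Then $\gr_F^pH^*_c(U,\V)$ is the hypercohomology of the complex $\gr^p_F\overline{\mathcal V}(-S)\to\gr^{p-1}_F\overline{\mathcal V}\otimes\Omega^1_C$; see \cite{Zuc} and \cite[3.11]{Sai}. By Riemann--Roch,
\begin{equation}\label{curve}
\Hg(U,\V)=(1-y)\sum_p\lambda_p(\V)\,y^p+\Hg(U)\sum_p\operatorname{rk}(\gr^p_F\overline{\mathcal V})\,y^p.
\end{equation}

(d) The spectrum of an isolated critical point in $m$ variables is a finite multiset of rational numbers in $(0,m)$, symmetric about $m/2$. The dimension of $\gr^p_F$ of the reduced Milnor cohomology is the number of spectral numbers in $[p,p+1)$. The spectrum is constant in families with constant Milnor number \cite{Var}, so it is unchanged when the germ is multiplied by a unit. The spectral numbers of a sum of germs in separate variables are the sums of their spectral numbers \cite{SS}. Those of $z^e$ are $1/e,\dots,(e-1)/e$.

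\section{Semistable reduction and the function $\bw$}\label{secSemi}

\subsection{The stable height of a normal crossing model}

\begin{proposition}\label{stable}
For $g:Y\to C$ as in \eqref{logT}, with arbitrary multiplicities $m_i$,
$$12\,\mathcal A(Y/C)=\int_Y(c_1c_{N-1})(\mathcal T_Y)+\sum_{i<j}\frac{\gcd(m_i,m_j)^2}{m_im_j}\,\chi(D_{ij}^\circ).$$
\end{proposition}

\begin{proof}
We use the semistable reduction theorem in the form in which it is proved in \cite[Chapters II and III]{KKMS}. It gives, for each $x\in\Delta$, a common multiple $e_x$ of the multiplicities of $Y_x$ with the following property. Suppose that $\sigma:C'\to C$ has ramification index $e_x$ at every point over $x$, for all $x\in\Delta$. Then the normalization of $Y\times_CC'$ has a projective toroidal modification $Y'$ which is smooth and has reduced fibers with strict normal crossings. Coverings with prescribed ramification over $\Delta$ exist \cite[4.2.1]{MorII}.

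Let $\upsilon:Y'\to Y$ be the projection. Near the fibers over $\Delta$, both $\upsilon$ and $\sigma$ are given by monomial maps attached to finite index inclusions of lattices. They therefore induce isomorphisms on logarithmic differentials. Elsewhere $Y'/C'$ is a base change of a smooth morphism. Hence $\mathcal T_{Y'}=\upsilon^*\mathcal T_Y$.

Let $T'\subset Y'$ be the set of points that lie on exactly two components of a singular fiber. Fix $Q\in D_J^\circ$ over $x$ and a point $x'$ over $x$, and put $e=e_x$. Near $(Q,x')$, the fiber product has the equation $t'^e=\prod_{j\in J}z_j^{m_j}$. Its normalization has $\gcd(m_j,\,j\in J)$ branches. Up to a smooth factor, each branch is the toric variety of the cone $\R^J_{\geq0}$ for the lattice
$$\Big\{n\in\Z^J:\ \sum_j m_jn_j\in e\Z\Big\}.$$
The modification $Y'$ corresponds to a unimodular subdivision whose rays are generated by lattice points of the slice $\sum m_jn_j=e$. The part of $T'$ over $(Q,x')$ is thus a disjoint union of tori of dimension $|J|-2$, and it is empty if $|J|=1$. So its Euler characteristic vanishes unless $|J|=2$.

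Let $J=\{i,j\}$ and $m=\gcd(m_i,m_j)$. The slice is the segment from $(e/m_i,0)$ to $(0,e/m_j)$, and consecutive lattice points on it differ by $(m_j/m,-m_i/m)$. It is therefore cut into $em/(m_im_j)$ intervals. Counting the $m$ branches, we find $em^2/(m_im_j)$ points of $T'$ over $(Q,x')$. There are $\deg(\sigma)/e$ choices of $x'$, so
$$\chi(T')=\deg(\sigma)\sum_{i<j}\frac{\gcd(m_i,m_j)^2}{m_im_j}\,\chi(D^\circ_{ij}).$$
Now apply \eqref{reduced} to $Y'/C'$ and divide by $\deg(\sigma)$.
\end{proof}

\subsection{Independence of the resolution}

\begin{proposition}\label{indep}
The function $\rho_*\gamma_Y$ does not depend on the good resolution $Y$.
\end{proposition}

\begin{proof}
By weak factorization \cite[Theorem 0.3.1]{AKMW}, two good resolutions are joined by a chain of good resolutions in which each step is a blow-up, or the inverse of a blow-up, with smooth connected center contained in $D$ and having normal crossings with $D$. It suffices to show that $b_*\gamma_{Y'}=\gamma_Y$ for such a blow-up $b:Y'\to Y$.

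Let the center have codimension $c$ and be contained in exactly $r\geq1$ components $D_1,\dots,D_r$. The exceptional divisor has
$$m_0=m_1+\dots+m_r,\qquad a_0=a_1+\dots+a_r+c-r.$$
Let $Q$ be a point of the center lying on $r'$ further components. The fiber $b^{-1}(Q)=\PP^{c-1}$ is contained in the strict transforms of those $r'$ components, and it meets the strict transforms of $D_1,\dots,D_r$ in $r$ coordinate hyperplanes. A stratum lying on exactly $j$ of these hyperplanes lies on $1+j+r'$ components in all. Its Euler characteristic is $0$ if $j<r-1$, is $1$ if $j=r-1$, and is $c-r$ if $j=r$.

If $r+r'\geq3$, it follows that $b_*\gamma_{Y'}(Q)=0=\gamma_Y(Q)$. If $(r,r')=(1,0)$, then $b_*\gamma_{Y'}(Q)=-a_0+(c-1)=-a_1$. If $(r,r')=(1,1)$, only the stratum with $j=0$ contributes, and it gives $\gamma_Y(Q)$ because $m_0=m_1$. If $(r,r')=(2,0)$, put $m=\gcd(m_1,m_2)$; then
$$b_*\gamma_{Y'}(Q)=\frac{m^2}{m_1(m_1+m_2)}+\frac{m^2}{m_2(m_1+m_2)}=\frac{m^2}{m_1m_2}.\qedhere$$
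\end{proof}

One can choose $\rho$ to be an isomorphism over the locus where $H\to C$ is smooth. There $\gamma_Y=0$, so $\bw$ vanishes on that locus.

\subsection{Two computations}

\subsubsection{Semihomogeneous singularities}\label{semihom}
Let $H$ be smooth at $P$, and let the fiber have a semihomogeneous singularity of multiplicity $\delta$ at $P$. Then $\bmu(P)=(\delta-1)^N$. Blowing up $P$ gives a good resolution near $P$. Its exceptional divisor $\PP^{N-1}$ has $m=\delta$ and $a=N-\delta$. It meets the strict transform of the fiber in a smooth hypersurface of degree $\delta$, whose complement has Euler characteristic $\chi_0=(1-(1-\delta)^N)/\delta$. Hence
\begin{align*}
12\,\bw(P)&=(\delta-1)^N+(-1)^N\Big[(\delta-N)\chi_0+\frac{N-\chi_0}{\delta}\Big]\\
&=\frac{(N\delta+1)(\delta-1)^N+(-1)^N(\delta^2-1)}{\delta^2}=12\,w_{N,\delta}.
\end{align*}

\subsubsection{Multiple fibers}\label{multiple}
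Let $N,m\geq2$, and suppose that near $x$ the pencil is $Q^m+tR=0$ in $\PP^N$. Assume that $Z=\{Q=0\}$ is smooth and that $\{R=0\}$ meets it transversally in $Z'$. Along $Z'$ the total space has transversal singularities of type $A_{m-1}$. Their minimal resolution is crepant, and the fiber becomes a chain with multiplicities $m,m-1,\dots,1$. Since $\sum_{j=1}^{m-1}1/(j(j+1))=(m-1)/m$, we obtain on $H_x$
$$\bmu=(-1)^{N-1}(m-1)\,\one_{Z\setminus Z'},\qquad\bw=(-1)^N\,\frac{m-1}{12m}\,\one_{Z'}.$$
For a plane quartic degenerating to a double conic, this gives $\mu_x=14$ and $w_x=\frac13+\frac12$, where the two summands are the two terms in \eqref{local}. Theorem \ref{hodge} then gives $(\nu_0,\nu_1,\nu_2)=(\frac32,11,\frac32)$.

\section{Characteristic classes of logarithmic relative differentials}\label{secChar}

\subsection{Comparing $\mathcal T_Y$ and $T_\pi$}
Let $\rho:Y\to H$ be a good resolution. We also write $\rho$ for the induced morphism to $X$.

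\begin{proposition}\label{push}
In $\CH_*(X)$, one has
$$\rho_*\big(c(\mathcal T_Y)\cap[Y]\big)=\frac{\ell\,c(T_\pi)}{1+\ell}-(-1)^N\,\frac{c_*(\bmu)}{1+\ell}.$$
\end{proposition}

\begin{proof}
Put $\theta=\pi^*c_1(T_C(-\Delta))$. Apply Lemma \ref{PPlemma} to $H\subset X$ and to $H_x\subset X_x$ for each $x\in\Delta$. Adding the results with the appropriate signs gives
$$(-1)^Nc_*(\bmu)=\ell\,(1+\theta)\,c(T_\pi)-(1+\ell)\,c_*(\one_{H\setminus H_\Delta}).$$
By \eqref{csm} and \eqref{logT}, we have $c_*(\one_{H\setminus H_\Delta})=(1+\theta)\,\rho_*\big(c(\mathcal T_Y)\cap[Y]\big)$. Now multiply by $(1-\theta)/(1+\ell)$. The result follows because $\theta^2=0$ and because $\theta\cap c_*(\bmu)=0$, the class $c_*(\bmu)$ being supported on fibers.
\end{proof}

\subsection{Completing the proof of Theorem \ref{main}}
Since $\mathcal T_Y$ has rank $N-1$, the left-hand side in Proposition \ref{push} has no component of dimension $0$. Therefore
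$$\big[(1+\ell)^{-1}\cap c_*(\bmu)\big]_0=(-1)^N\Big[\frac{\ell\,c(T_\pi)}{1+\ell}\Big]^{(N+1)}=\sum_{k=0}^N\ell^{N+1-k}c_k(\Omega^1_{X/C}),$$
which is \eqref{cycle}.

By adjunction and the definition of the $a_i$, we have $c_1(\mathcal T_Y)=-\rho^*(\kappa+\ell)-\sum a_i[D_i]$. By \eqref{logT} and \eqref{csm}, we have $\int_{D_i}c_{N-1}(\mathcal T_Y)=\chi(D_i^\circ)$. Propositions \ref{stable} and \ref{push} thus give
\begin{equation}\label{step}
12\,\mathcal A(Y/C)=\int_Y\gamma_Y\,d\chi-\int_X\frac{(\kappa+\ell)\,\ell\,c(T_\pi)}{1+\ell}+(-1)^N\int\frac{(\kappa+\ell)\cap c_*(\bmu)}{1+\ell}.
\end{equation}
Write $\Omega=\Omega^1_{X/C}$. Changing the sign of all classes of odd degree, and then using \eqref{cycle}, we find
\begin{align*}
-(-1)^N\int_X\frac{(\kappa+\ell)\,\ell\,c(T_\pi)}{1+\ell}&=\int_X\frac{(\kappa+\ell)\,\ell\,c(\Omega)}{1-\ell}\\
&=\int_X\frac{\kappa\,c(\Omega)}{1-\ell}-\int_X(\kappa+\ell)\,c_N(\Omega)+\int\frac{c_*(\bmu)}{1+\ell}.
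\end{align*}
Moreover $-\int_X\kappa\,c_N(\Omega)=12(-1)^N\mathcal A(X/C)$, and
$$\int\frac{(1+\kappa+\ell)\cap c_*(\bmu)}{1+\ell}=\int_H\bmu\,d\chi+\int\frac{\kappa\cap c_*(\bmu)}{1+\ell}.$$
Substituting into \eqref{step}, we obtain, with no positivity assumption on $L$,
\begin{equation}\label{alt}
(-1)^N\big(\mathcal A(Y/C)-\mathcal A(X/C)\big)=\frac1{12}\int_X\frac{\kappa\,c(\Omega)}{1-\ell}-\frac1{12}\int_X\ell\,c_N(\Omega)+\sum_xw_x.
\end{equation}

Suppose that $L$ is relatively ample. The weak Lefschetz theorem identifies $\HH^n(H_\eta/C_\eta)$ with $\HH^n(X/C)$ for $n<N-1$, and with a Tate twist of $\HH^{n+2}(X/C)$ for $n>N-1$. Tate twists do not change heights, since $\sum_p\lambda_p=0$. The left-hand side of \eqref{alt} is therefore
$$\hs\big(\HH^{N-1}(H_\eta/C_\eta)\big)-\hg\big(\HH^{N-1}(X/C)\big)+\hg\big(\HH^{N}(X/C)\big)-\hg\big(\HH^{N+1}(X/C)\big).$$
This proves \eqref{ht}.\qed

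\section{The mixed Hodge structure attached to a singular fiber}\label{secPhi}

From now on $L$ is relatively very ample. In this section we fix $x\in C$ and a uniformizer $t$ at $x$, and we work over a small Zariski neighborhood of $x$.

\subsection{Construction}
Let $F$ be the section of $L$ that defines $H$. The restrictions to $X_x$ of the sections of $L$ defined near $X_x$ form a very ample linear system $W_x$. Let $G$ be such a section, with $G|_{X_x}$ general in $W_x$. Put
$$\cH=\{F+sG=0\}\subset X\times\A^1,$$
and let $j$ be the inclusion of $\{t\neq0\}$ in $\cH$. We define
$$\Psi=(\psi_sj_!\Q)|_{H_x},\qquad\Phi_x=H^N(H_x,\Psi),\qquad\varphi_x(y)=\sum_p\dim\gr^p_F\Phi_x\,y^p.$$
The complex $\Psi$ vanishes at the points where $H\to C$ is smooth.

Choose a log resolution $\beta:\widetilde X\to X$ of $H+X_x$ which is an isomorphism outside $H_x$. Write
$$\beta^*H=Y+\sum_in_iB_i,\qquad\beta^*X_x=\sum_im_iB_i,$$
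where $Y$ is the strict transform of $H$ and $n_i\geq0$. Then $Y\to H$ is a good resolution near $x$. By Bertini's theorem, $\{\beta^*G=0\}$ is transverse to every stratum of $Y+\sum B_i$ lying over $x$, and $\{G=0\}\cap X_x$ is smooth. In particular, $\{F=0\}$ and $\{G=0\}$ meet transversally in $X_t$ for all small $t\neq0$.

\begin{proposition}\label{Phi}
The complex $\Psi$ vanishes on $\{G=0\}$, and $H^n(H_x,\Psi)=0$ for $n\neq N$. With $u=-F/G$ and $Z=H_x\cap\{G\neq0\}$, one has
\begin{equation}\label{diff}
(-1)^N\varphi_x(y)=\Hg(Z,\psi_u\Q_X)-\Hg(Z,\psi_u\Q_{X_x}).
\end{equation}
The polynomial $\varphi_x$ has degree at most $N$ and does not depend on the general section $G$.
\end{proposition}

\begin{proof}
The inverse image of $\cH$ in $\widetilde X\times\A^1$ is proper over $\cH$ and isomorphic to it over $\{t\neq0\}$. So it suffices to prove the first assertion on this inverse image. At a point over $x$ where $\beta^*F=\beta^*G=0$, there are coordinates $(z,v)$ and a trivialization of $L$ in which $\beta^*F$ is a monomial $z^{\mathbf n}$, $\beta^*G=v$, and $\{t=0\}$ is a non-empty union of hyperplanes $z_i=0$. The stalk of the nearby cycles is the cohomology of the pair $(M,M\cap\{t=0\})$, where $M$ is the hypersurface $z^{\mathbf n}+sv=0$ in a small polydisc, for a fixed small $s\neq0$. The maps $(z,v)\mapsto(rz,r^{|\mathbf n|}v)$, $0\le r\le1$, contract both members of the pair to the origin. So the stalk vanishes.

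Since $\cH$ is proper over the $(t,s)$-plane, we have
$$H^n(H_x,\Psi)=H^n(Z_s,Z_s\cap X_x),\qquad Z_s=\{F+sG=0,\ |t|\le\epsilon\},\quad 0<|s|\ll\epsilon\ll1.$$
The fiber $Z_s\cap X_x$ is smooth, because $\{G=0\}\cap X_x$ is. By transversality $\cH$ is smooth over $0<|t|\le\epsilon$, so $Z_s$ is smooth by generic smoothness. Again by transversality, the singular locus of a fiber of $Z_s$ does not meet the ample divisor $\{G=0\}$, and so it is finite. Thus $Z_s$ is a smooth $N$-fold, proper over a disc, with isolated critical points. Its cohomology relative to a smooth fiber is the direct sum of the reduced Milnor cohomology groups of these points, placed in degree $N$. This proves the second assertion.

On $\{G\neq0\}$, the variety $\cH$ is the graph of $u$. The triangle $j_!\Q\to\Q_X\to\Q_{X_x}$ and the first two assertions now give \eqref{diff}. Apply \eqref{DLformula} to both terms of \eqref{diff}. Each summand has degree at most $N$. The varieties that occur depend on $G$ only through $G|_{X_x}$, and they form algebraic families over an open subset of $W_x$. Their Hodge polynomials are therefore constant on a dense open subset.
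\end{proof}

Let $x'$ be a point of ramification index $e$ on a covering of $C$, lying over $x$. Then $\varphi_{x'}$ depends only on $x$ and $e$. Indeed $W_{x'}=W_x$, and any two such pointed coverings have a common \'etale neighborhood over $C$. We denote this polynomial by $\varphi_{x,e}$.

\subsection{Isolated singularities}

\begin{proposition}\label{isolated}
Assume that $H$ is smooth along $H_x$ and that $H_x$ has isolated singularities. Let $\alpha$ run over the spectral numbers of these singularities. If all the $e\alpha$ are integers, then the coefficient of $y^p$ in $\varphi_{x,e}/e$ is $\sum_\alpha\max(0,1-|p-\alpha|)$.
\end{proposition}

\begin{proof}
The section $G$ does not vanish at the singular points. Near each of them, in suitable analytic coordinates, $u$ is a unit times $q(z)-t$, where $q$ has an isolated critical point. After the base change $t=t'^e$, formula \eqref{diff} shows that the Hodge numbers of $\Phi_{x'}$ are the sums of those of the reduced Milnor cohomology groups of the germs $q(z)-t'^e$ and $q(z)$. By \ref{mhm}(d), the coefficient of $y^p$ in $\varphi_{x,e}$ is the number of pairs $(\alpha,i)$ with $0\le i<e$ and $\lfloor\alpha+i/e\rfloor=p$. For each $\alpha$ there are $e\max(0,1-|p-\alpha|)$ such integers $i$.
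\end{proof}

\subsection{Finite determinacy}

\begin{proposition}\label{jets}
There are positive integers $k$ and $e$ with the following property. Let $H'$ be a pencil defined near $X_x$ by a section $F'$ of $L$ with $F'\equiv F \pmod{t^k}$. Then $H$ and $H'$ have the same $\mu_x$, $w_x$ and $\varphi_{x,e}$, and for both of them the $e$-th power of the local monodromy at $x$ is unipotent.
\end{proposition}

\begin{proof}
Take $k>\max n_i$. Locally on $\widetilde X$, let $z_i$ be an equation of $B_i$ and write $\beta^*F=z_0\prod z_i^{n_i}$, where $z_0$ is an equation of $Y$. Then $\beta^*F'=z_0'\prod z_i^{n_i}$, with $z_0'\equiv z_0$ on every $B_i$. Hence $\beta^*H'=Y'+\sum n_iB_i$, and $Y'\cap B_i=Y\cap B_i$ as schemes. It follows that $\beta$ is also a log resolution of $H'+X_x$ near $X_x$, with the same strata over $x$.

The multiplicities and the integers $a_i$ of $Y'$ agree with those of $Y$; for the $a_i$ this follows from adjunction in $\widetilde X$. We also have $H'_x=H_x$. By \eqref{acampo} and \eqref{gamma}, the functions $\bmu$ and $\bw$ of the two pencils agree on $H_x$. Hence so do $\mu_x$ and $w_x$.

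In \eqref{DLformula}, the covering of a stratum contained in $Y$ is trivial, because $Y$ has multiplicity $1$. On the other strata over $x$, the units $v$ for $F/G$ and $F'/G$ have the same restriction. So \eqref{diff} gives the same $\varphi_x$ for both pencils.

Let $e$ be a common multiple of the $m_i$. By the monodromy theorem, the $e$-th power of the local monodromy is unipotent for both pencils. Finally, apply the preceding argument to the base change of $H$ of ramification index $e$, increasing $k$ if necessary. This gives the equality of the polynomials $\varphi_{x,e}$.
\end{proof}

\section{Proof of Theorem \ref{hodge}}\label{secHodge}

\subsection{The global formula}

\begin{proposition}\label{unip}
If the local monodromy of every $\HH^n(H_\eta/C_\eta)$ is unipotent, then
$$(1-y)\Lambda(y)=I_L(y)-(-1)^N\sum_{x\in\Delta}\varphi_x(y).$$
\end{proposition}

\begin{proof}
Let $T\subset C\setminus\Delta$ be a finite set, large enough for $\widetilde L=L\otimes\cO_X(X_T)$ to be very ample and for $\pi_*\widetilde L$ to be globally generated. Put $U=C\setminus(\Delta\cup T)$, and let $h(y)$ be the Hodge polynomial of a smooth fiber of $H$. By \eqref{curve} and the Leray spectral sequence,
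\begin{equation}\label{HU}
\Hg(H_U)=(1-y)\Lambda(y)+h(y)\,\Hg(U).
\end{equation}

Let $\widetilde F$ be the section of $\widetilde L$ that defines $H+X_T$, and let $G$ be a general section of $\widetilde L$. For general $s$, the hypersurface $\widetilde H_s=\{\widetilde F+sG=0\}$ is smooth, and so are its fibers over $\Delta\cup T$. By Hirzebruch--Riemann--Roch,
$$\Hg(\widetilde H_s)=\int_X\mathrm{td}(T_X)\Big(\sum_p(-y)^p\mathrm{ch}(\Omega^p_X)\Big)\frac{1-\exp(-c_1(\widetilde L))}{1-y\exp(-c_1(\widetilde L))}.$$
Split $\Omega^1_X$ into $\Omega^1_{X/C}$ and $\pi^*\Omega^1_C$. The second piece contributes the factor $(1-y)+\frac{1+y}2\pi^*c_1(T_C)$, so $\Hg(\widetilde H_s)=I_{\widetilde L}(y)+h(y)\,\Hg(C)$. Removing the fibers over $\Delta\cup T$ gives
\begin{equation}\label{HsU}
\Hg(\widetilde H_{s,U})=I_{\widetilde L}(y)+h(y)\,\Hg(U).
\end{equation}
Since $[X_T]^2=0$, we have $I_{\widetilde L}=I_L+|T|\,b_1$ for a series $b_1$ independent of $T$.

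Now apply \ref{mhm}(a) to the proper function $s$ on $\{\widetilde F+sG=0\}\subset X\times\A^1$, and to the extension by zero of the constant sheaf on the part lying over $U$. The nearby cycles restrict to $\Q$ on $H_U$, because $H_U$ is smooth. A point $x\in\Delta$ contributes $(-1)^N\varphi_x$, by Proposition \ref{Phi}.

Over $x\in T$, the divisor $H+X_x$ has normal crossings. The first paragraph of the proof of Proposition \ref{Phi} applies with $\beta$ the identity, and shows that the nearby cycles vanish on $X_x\cap\{G=0\}$. By \eqref{DLformula}, the contribution of $x$ is
$$b_2=\Hg\big(X_x\setminus(H_x\cup\{G=0\})\big)+(1-y)\,\Hg\big(H_x\setminus\{G=0\}\big).$$
This is a combination of the Hodge polynomials of $X_x$ and of smooth intersections of one or two members of $|L|$ in $X_x$. By Riemann--Roch it does not depend on $x$ or on $T$.

Comparing \eqref{HU} and \eqref{HsU}, we obtain
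$$(1-y)\Lambda(y)-I_L(y)+(-1)^N\sum_{x\in\Delta}\varphi_x(y)=|T|\,(b_1-b_2).$$
The left-hand side does not depend on $T$, and $|T|$ can be any large integer. So both sides vanish.
\end{proof}

For an arbitrary pencil, choose for each $x\in\Delta$ an integer $e_x$ such that the $e_x$-th power of the local monodromy is unipotent. Choose a covering $\sigma:C'\to C$ with ramification index $e_x$ at all the points over $x$. Both $\Lambda$ and $I_L$ are multiplied by $\deg\sigma$ under base change, so Proposition \ref{unip} over $C'$ gives
$$(1-y)\Lambda(y)=I_L(y)-(-1)^N\sum_{x\in\Delta}\varphi_{x,e_x}(y)/e_x.$$
Changing one $e_x$ at a time shows that $\varphi_{x,e_x}/e_x$ does not depend on $e_x$. Hence the $\nu_p(x)$ are well defined and \eqref{allp} holds. They vanish for $p\notin[0,N]$ by Proposition \ref{Phi}.

\subsection{From global identities to local ones}

\begin{lemma}\label{localize}
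Let $c_x$ be a fixed linear combination of $\mu_x$, $w_x$ and the $\nu_p(x)$. If $X=\PP(E)$ and the relative degree is $d\geq2$, it may also involve the order of the discriminant at $x$. Assume that, for relatively very ample pencils in $X$, the sum $\sum_xc_x$ depends only on $L$, and that $c_x=0$ whenever the pencil is nodal at $x$. Then $c_x=0$ for all these pencils and all $x$.
\end{lemma}

\begin{proof}
Fix $H$ and $x$. Take $k$ as in Proposition \ref{jets}, and larger than the order of the discriminant if the latter occurs. Choose a finite set $T\not\ni x$ such that $\widetilde L=L\otimes\cO_X(X_T)$ and $\widetilde L(-kX_x)$ are very ample. Let $\widetilde F$ define $H+X_T$. Let $H'$ be defined by $F'=\widetilde F+R$, with $R$ general in $H^0(X,\widetilde L(-kX_x))$.

Over $X\setminus X_x$, the sections $R$ generate the bundle of relative $1$-jets of $\widetilde L$, which has rank $N+1$. So the jet of $F'$ is transverse to the zero section there. In local coordinates this jet is $(F',\partial_{z_1}F',\dots,\partial_{z_N}F')$. At one of its zeros, its Jacobian determinant is $\partial_tF'\cdot\det(\partial_{z_i}\partial_{z_j}F')$. It follows that $H'$ is a pencil which is nodal at every point other than $x$. For the same reason, a general member $H''$ of $|\widetilde L|$ is a nodal pencil. Therefore
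$$c_x(H)=c_x(H')=\sum_{x_1\in C}c_{x_1}(H')=\sum_{x_1\in C}c_{x_1}(H'')=0.\qedhere$$
\end{proof}

\subsection{Completing the proofs}\label{completion}
An ordinary double point in $N$ variables has the single spectral number $N/2$. Suppose that $H$ is nodal at $x$, with $r$ double points. By \ref{semihom} and Proposition \ref{isolated},
$$\mu_x=r,\qquad w_x=r\,w_{N,2},\qquad\nu_p(x)=r\max(0,1-|p-N/2|).$$
Moreover $w_{N,2}$ equals $(N+2)/24$ if $N$ is even, and $(N+2)/24-1/8$ if $N$ is odd. So the symmetry of the $\nu_p(x)$ and the equalities \eqref{moment} hold at $x$. By Lemma \ref{localize}, it remains to check that the relevant sums over $x$ depend only on $X$ and $L$.

For $\sum_x\mu_x$ this follows from \eqref{cycle}. For $\sum_x\sum_p\nu_p(x)$ it follows from \eqref{allp} at $y=1$.

Poincar\'e duality gives $\lambda_p(\HH^n)=-\lambda_{N-1-p}(\HH^{2N-2-n})$, that is, $\Lambda(y)=-y^{N-1}\Lambda(1/y)$. So $y^p$ and $y^{N-p}$ have the same coefficient in $(1-y)\Lambda(y)$. By \eqref{allp}, the sum $\sum_x\big(\nu_p(x)-\nu_{N-p}(x)\big)$ depends only on $X$ and $L$.

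Next, apply the linear form $y^p\mapsto\frac12(p-N/2)^2$ to \eqref{allp}. Since $\Lambda(1)=0$, the left-hand side becomes $-\Lambda'(1)=\mathcal A(Y/C)$. Comparing with \eqref{alt}, we see that
$$\sum_x\Big(w_x+\frac12\sum_p(p-N/2)^2\nu_p(x)\Big)$$
depends only on $X$ and $L$. This completes the proof of Theorem \ref{hodge}.

Now let $X=\PP(E)$ and $d\geq2$. The discriminant of $H$ is a section of a line bundle on $C$ determined by $E$ and $L$, so the sum of its orders depends only on $X$ and $L$. The discriminant hypersurface is the birational image of the variety of pairs formed by a hypersurface and one of its singular points \cite[Chapter 1]{GKZ}. If $H$ is nodal at $x$, the order of the discriminant at $x$ is therefore the number of zeros on $X_x$ of the relative $1$-jet of $F$, each of which is transverse. This is the number of double points. By Lemma \ref{localize}, the order of the discriminant equals $\mu_x$ for every pencil.

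\begin{proof}[Proof of Corollary \ref{cor}]
The minimum of $(p-N/2)^2$ over the integers is $0$ if $N$ is even and $1/4$ if $N$ is odd. It is attained exactly when $|p-N/2|<1$. Since $\nu_p(x)\geq0$, the inequality for $w_x$ and its case of equality follow from \eqref{moment}. The assertion on heights then follows from \eqref{cycle} and \eqref{ht}.

Write $\lambda_p=\lambda_p(\HH^{N-1}(H_\eta/C_\eta))$. By \eqref{allp} and the weak Lefschetz theorem, $\lambda_p-\lambda_{p-1}-\sum_x\nu_p(x)$ depends only on $X$ and $L$. Put $\phi(p)=\max(0,p-k)$. Then $\sum_{p\geq k}\lambda_p=\sum_p\phi(p)(\lambda_{p-1}-\lambda_p)$, so
$$\sum_{p\geq k}\lambda_p+\sum_x\sum_p\phi(p)\,\nu_p(x)$$
depends only on $X$ and $L$. The function $\phi$ is convex, and the $\nu_p(x)$ are non-negative and symmetric. Hence
$$\sum_p\phi(p)\,\nu_p(x)\geq\frac{\phi(\lfloor N/2\rfloor)+\phi(\lceil N/2\rceil)}2\,\mu_x,$$
with equality when $H$ is nodal at $x$. Since $\sum_x\mu_x$ depends only on $X$ and $L$, the result follows.
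\end{proof}

\end{document}
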